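\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Complete Fluctuation Relations of Information Exchange within an Ensemble of Paths Conditioned on Correlated Microstates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fluctuation theorems restrict the distribution of entropy production in processes far from equilibrium. Jinwoo (arXiv:1905.02982) proved that the fluctuation theorem of information exchange survives when the paths of two coupled subsystems are conditioned on their final microstate. Here we find all universal restrictions on the subsystem entropy productions in such an ensemble, for $N$ subsystems with multipartite Markov dynamics. Let $\Sigma_i$ be the entropy production of subsystem $i$, including its information flow. We show that the conditioned average of $u(e^{-\Sigma_1},\dots,e^{-\Sigma_N})$ is at most $u(1,\dots,1)$ whenever $u$ is concave in each argument separately. The earlier theorem is the case $u=\pm m_1m_2$. Conversely, every distribution that obeys these inequalities is a limit of distributions generated by subsystems with finite memories in a single heat bath. For $N\ge2$, no finite list of averages can replace the inequalities. As an application, we raise the lower bound that point-wise mutual information places on entropy production by an explicit, optimal term, which is fixed by the probability that some subsystem violates its own second law.
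\end{abstract}

\maketitle

\section{Introduction}

A molecular machine is usually built from several parts, each of which is shaken by its surroundings and responds to the state of the others. The entropy that a part produces differs from one run to the next, and in some runs it is negative. Fluctuation theorems limit how often this can happen, however strongly the machine is driven~\cite{jar,crooks,seifert}.

Correlations between the parts enter these limits as information. Sagawa and Ueda obtained a fluctuation theorem for a system that exchanges information with a frozen partner~\cite{su}, and Jinwoo allowed both partners to move~\cite{jinwoo1}. If only one part jumps at a time, each part obeys a second law of its own, corrected by an information flow~\cite{he,horowitz}. Shiraishi and Sagawa proved the corresponding fluctuation theorem~\cite{ss}, which has since been developed for diffusions and continuous feedback~\cite{rh,oh,cheung}. Other decompositions of entropy production lead to further equalities, such as those of Wolpert for self-contained groups of subsystems~\cite{wolpert} and those of Liu, Zeng and Wang for the dissipation due to correlations~\cite{liu}.

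A second line of work keeps only the paths that end in a given microstate~\cite{jt}. In this setting Jinwoo showed that the point-wise mutual information of the final microstate is an exponential average of entropy production~\cite{jinwoo2}. For Markov dynamics, such conditioned equalities express the backward martingale property found by Chetrite and Gupta~\cite{cg}. For a single system under thermal operations, an equality of this kind is known to be sufficient as well as necessary~\cite{alhambra}. To our knowledge, the corresponding question for interacting subsystems has not been answered: which joint distributions of their entropy productions can occur?

In this paper we answer it. The equalities turn out to be insufficient as soon as there are two subsystems. We prove a family of inequalities that contains the theorem of Ref.~\cite{jinwoo2}, and we construct physical processes which show that the family is complete. We then solve one of the resulting extremal problems and obtain an optimal sharpening of the conditioned second law.

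Several of our tools come from other fields. Martingales that move one coordinate at a time, and their duality with separately convex functions, are due to Aumann and Hart~\cite{ah}. The same duality describes laminates in elasticity~\cite{pedregal} and interactive source coding~\cite{ma}. Tavyrikov, Goeman and de Heide recently compared the maxima of such martingales with independent variables~\cite{tgh}. Our contribution is to show that this structure is exactly the one that thermodynamics imposes on subsystems, and to derive its consequences for dissipation.

Section~\ref{s2} recalls the known relations. Section~\ref{s3} contains the two theorems and their corollaries, Section~\ref{s4} gives examples, and Section~\ref{s5} discusses the scope of the results.

\section{Conditioned and Partial Fluctuation Theorems of Information Exchange}\label{s2}

Consider subsystems with joint microstate $z=(z^1,\dots,z^N)$ and distribution $P_t(z)$, driven during $0\le t\le\tau$ in a bath of inverse temperature $\beta$. Write $P_t(z^i)$ for the marginals, and let
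\be
I_t(z):=\ln\frac{P_t(z)}{\prod_iP_t(z^i)} .
\ee
For $N=2$ this is the point-wise mutual information. Subsystem $i$ releases heat $Q_i$ and changes its stochastic entropy by $\Delta s_i:=\ln P_0(z_0^i)-\ln P_\tau(z_\tau^i)$. Put $\sigma_i:=\Delta s_i+\beta Q_i$ and $\sigma:=\sum_i\sigma_i$. We denote by $\av{\cdot}_z$ the average over paths with $z_\tau=z$. The main result of Ref.~\cite{jinwoo2}, stated there for $N=2$, is
\be\label{eq:jinwoo}
\av{e^{-(\sigma+I_0)}}_z=e^{-I_\tau(z)},
\ee
where $I_0=I_0(z_0)$. By Jensen's inequality it gives the conditioned second law
\be\label{eq:second}
\av{\sigma+I_0}_z\ge I_\tau(z).
\ee

For multipartite dynamics, the change of $I_t$ along a path is a sum of information flows $\Delta I_i$, one for each subsystem. The partial entropy productions $\Sigma_i:=\sigma_i-\Delta I_i$ then satisfy
\be\label{eq:sum}
\sum_i\Sigma_i=\sigma+I_0(z_0)-I_\tau(z_\tau),
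\ee
and each obeys $\av{e^{-\Sigma_i}}=1$~\cite{ss,rh,oh}. The argument of Ref.~\cite{ss} applies to any set of transitions. Combined with conditioning on the end point, it gives
\be\label{eq:ift}
\av{\prod_{i\in S}M_i}_z=1,\qquad M_i:=e^{-\Sigma_i},
\ee
for every set $S$ of subsystems. We regard Equation~\eqref{eq:ift} as the known state of affairs. Equation~\eqref{eq:jinwoo} is the case in which $S$ contains all subsystems.

We call a function $u$ on $(0,\infty)^N$ \emph{separately concave} if it is concave in each argument when the others are fixed. With $M:=(M_1,\dots,M_N)$ and $\one:=(1,\dots,1)$, the relations that we prove are
\be\label{eq:main}
\av{u(M)}_z\le u(\one)\qquad\text{for all separately concave }u .
\ee
Both $\prod_{i\in S}m_i$ and its negative are separately concave, so Equation~\eqref{eq:main} contains Equations~\eqref{eq:jinwoo} and \eqref{eq:ift}. For jointly concave $u$ it would be Jensen's inequality. Its additional content comes from the functions that are concave only along the axes.

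\section{Results}\label{s3}

\subsection{Theoretical Framework}

Let subsystem $i$ have a finite set of states $Z_i$, and let $Z:=\prod_iZ_i$. The joint state jumps from $z$ to $z'$ at rate $k_t(z'|z)$. The dynamics is \emph{multipartite}: each jump changes one subsystem only. The rates may depend on time and on the states of all subsystems, so measurement and feedback in all directions are allowed.

We assume $P_0(z)>0$ for all $z$. We also assume that $[0,\tau]$ splits into finitely many intervals, on each of which every pair $k_t(z'|z)$, $k_t(z|z')$ either vanishes identically or is continuous and bounded away from zero and infinity. Then $P_t(z)$ is bounded away from zero. A jump from $z^-$ to $z^+$ releases the heat $\beta^{-1}\ln[k_t(z^+|z^-)/k_t(z^-|z^+)]$.

Write $z'\sim_i z$ if $z'$ differs from $z$ in subsystem $i$ and $k_t(z'|z)>0$. The master equation is $\dot P_t=\sum_iJ^i_t$, with
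\be
J_t^i(z):=\sum_{z'\sim_iz}\left[k_t(z|z')P_t(z')-k_t(z'|z)P_t(z)\right].
\ee
The information flow of subsystem $i$ is~\cite{ss,oh}
\be
\Delta I_i:=\sum_{\text{jumps of }i}\left[I_t(z^+)-I_t(z^-)\right]+\int_0^\tau\left[\frac{J^i_t(z_t)}{P_t(z_t)}-\frac{\dot P_t(z^i_t)}{P_t(z^i_t)}\right]dt .
\ee
These flows add up to $I_\tau(z_\tau)-I_0(z_0)$. The marginals cancel in $\sigma_i-\Delta I_i$, which leaves
\be\label{eq:Sigma}
\Sigma_i=\sum_{\text{jumps of }i}\ln\frac{k_t(z^+|z^-)P_t(z^-)}{k_t(z^-|z^+)P_t(z^+)}-\int_0^\tau\frac{J^i_t(z_t)}{P_t(z_t)}\,dt .
\ee
We write $\Sigma_i[t,\tau]$ for the same expression restricted to the interval $[t,\tau]$.

A function $u$ has \emph{moderate growth} if $|u(m)|\le C\prod_i(m_i+1/m_i)^\kappa$ for some constants $C$ and $\kappa$. A locally bounded, separately concave function is continuous. Indeed, a bounded concave function of one variable is Lipschitz on every smaller interval, with a constant controlled by its bound.

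\subsection{Proof of the Conditioned Inequalities}

\begin{theorem}\label{t1}
Equation~\eqref{eq:main} holds for every multipartite process, every final microstate $z$ and every separately concave $u$ of moderate growth.
\end{theorem}

We read each path backwards, in the time $s=\tau-t$. By Bayes' rule, the reversed path is a Markov process with the bounded rates
\be
\bar k_t(z'|z):=k_t(z|z')\,\frac{P_t(z')}{P_t(z)} .
\ee
Conditioning on $z_\tau$ fixes its initial state. Put $M_i(s):=e^{-\Sigma_i[\tau-s,\tau]}$, so that $M(0)=\one$ and $M(\tau)=M$, and let
\be
\rho_t(z'|z):=\frac{k_t(z'|z)}{\bar k_t(z'|z)} .
\ee
A reversed jump from $z$ to $z'\sim_iz$ is a forward jump with $z^-=z'$ and $z^+=z$. By Equation~\eqref{eq:Sigma}, it multiplies $M_i$ by $\rho_t(z'|z)$ and leaves the other components unchanged. Between jumps,
\be
\frac{dM_i}{ds}=M_i\,\frac{J^i_t(z)}{P_t(z)}=-M_i\sum_{z'\sim_iz}\bar k_t(z'|z)\left[\rho_t(z'|z)-1\right].
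\ee
For smooth $u$, the generator of the reversed process therefore gives $u(M(s))$ the drift
\be\label{eq:gen}
\sum_i\sum_{z'\sim_iz}\bar k_t(z'|z)\Big[u(M_1,\dots,\rho M_i,\dots,M_N)-u(M)-(\rho-1)M_i\,\partial_iu(M)\Big],
\ee
where $\rho=\rho_t(z'|z)$. Each bracket compares $u$ with its tangent along one axis, so it is nonpositive.

The number $n$ of jumps is dominated by a Poisson variable, and $|\ln M_i(s)|\le C(1+n)$. Hence all positive and negative powers of $M_i(s)$ have an integrable bound, uniformly in $s$. If $u$ and the functions $m_i\partial_iu$ have moderate growth, Dynkin's formula applies and yields $\av{u(M(\tau))}_z\le u(\one)$.

For general $u$, take a smooth probability density $\varphi$ of compact support and set
\be\label{eq:mollify}
u_\epsilon(m):=\int u(m_1e^{\epsilon y_1},\dots,m_Ne^{\epsilon y_N})\,\varphi(y)\,dy .
\ee
This function is smooth and separately concave, and both $u_\epsilon$ and $m_i\partial_iu_\epsilon$ have moderate growth. As $\epsilon\to0$, it tends to $u$ pointwise under a common bound of moderate growth. Dominated convergence completes the proof.

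The proof uses only that each transition, together with its reverse, is assigned to one index $i$. Theorem~\ref{t1} thus holds for any partition of the transitions of a Markov network. In particular, simultaneous jumps of two subsystems can be treated as a class of their own.

\subsection{Proof of Completeness}

For the converse, we let each subsystem carry a finite register in addition to its visible state in $Z_i$. The quantities $\Sigma_i$ then refer to the enlarged subsystems, so every cost of operating the registers is counted. We call a distribution of $(z_0,z_\tau,M)$ on $Z\times Z\times(0,\infty)^N$ \emph{attainable} if it is a weak limit of distributions generated by such multipartite processes.

\begin{theorem}\label{t2}
A distribution is attainable if and only if it satisfies Equation~\eqref{eq:main} for every bounded, separately concave $u$ and every final state $z$ of positive probability. The approximating processes can be chosen to obey detailed balance at every instant with a single bath. Their registers start uniform and independent of the visible state, and return to that condition up to a vanishing error.
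\end{theorem}

Only bounded functions appear because a weak limit ignores very rare paths, which may carry part of an exponential average. For $N=1$ the condition reduces to $\av{M}_z\le1$, since a bounded concave function on $(0,\infty)$ is nondecreasing.

Necessity follows by applying Theorem~\ref{t1} to the enlarged system, averaging over the final state of the registers, and passing to the limit. We prove sufficiency in four steps. The first is the duality argument of Refs.~\cite{ah,pedregal}, adapted to our setting. The other three build the physical process.

\emph{Step 1: Approximation by trees.} A \emph{splitting tree} is a finite rooted tree whose branchings at levels $l=1,\dots,K$ belong to subsystems $i(l)=1,2,\dots,N,1,2,\dots$ in cyclic order. The children $\alpha$ of each vertex carry probabilities $q_\alpha>0$ and factors $\rho_\alpha>0$ such that
\be
\sum_\alpha q_\alpha=\sum_\alpha q_\alpha\rho_\alpha=1 .
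\ee
Each leaf carries a label $\zeta\in Z$. A random descent from the root yields a label $\zeta$ and a vector $M$, where $M_i$ is the product of the factors met at the levels of subsystem $i$. A vertex with a single child changes nothing, so we may skip turns, lengthen branches and attach trees to leaves. Let $\mathcal T$ be the set of the resulting distributions of $(\zeta,M)$. It is convex, because a branching with all factors equal to one can choose between two trees.

Let $\mu$ satisfy the condition of the theorem, and let $\mu_z$ be the distribution of $(z_0,M)$ given $z_\tau=z$. Suppose that $\mu_z$ is not in the weak closure of $\mathcal T$. By the Hahn--Banach theorem there is a bounded continuous $g$ with $\int g\,d\mu_z>\sup_{\mathcal T}\av{g}$. Define
\be\label{eq:U}
U(m):=\sup_{\mathcal T}\av{g(\zeta,m_1M_1,\dots,m_NM_N)} .
\ee
This function is bounded, and the trivial trees show that $U(m)\ge g(\zeta,m)$ for every $\zeta$. Let $m=qm'+(1-q)m''$, where the three points differ only in coordinate $i$. Branch once for subsystem $i$, with probabilities $q$, $1-q$ and factors $m_i'/m_i$, $m_i''/m_i$, and then attach nearly optimal trees for $m'$ and $m''$. This gives $U(m)\ge qU(m')+(1-q)U(m'')$, so $U$ is separately concave. Therefore
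\be
\int g\,d\mu_z\le\int U\,d\mu_z\le U(\one)=\sup_{\mathcal T}\av{g},
\ee
a contradiction. It remains to realize distributions for which every $\mu_z$ comes from a tree.

\emph{Step 2: Encoding the trees.} Give all the trees the same depth $K$. By an arbitrarily small change of the factors, we can make all products $q_\alpha\rho_\alpha$ multiples of $1/L$ for one integer $L$, keeping their sum at each vertex equal to one. Replace each child $\alpha$ by $Lq_\alpha\rho_\alpha$ identical copies, each of probability $1/(L\rho_\alpha)$. The distribution of $(\zeta,M)$ is unchanged, and every vertex now has exactly $L$ children. A descent is then a word $\omega=(\omega_1,\dots,\omega_K)$ in $\{1,\dots,L\}^K$.

Draw $z_\tau$ from its marginal, draw $\omega$ from the tree of $z_\tau$, and let $z_0$ be the label of the leaf. Call the joint distribution $\nu(z_0,\omega,z_\tau)$. We make it strictly positive by giving unused final states a small weight and a trivial tree, and by randomizing the label with a small probability. By construction,
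\be\label{eq:target}
-\ln M_i=\sum_{l:\,i(l)=i}\ln\left[L\,\nu(\omega_l|\omega_1,\dots,\omega_{l-1},z_\tau)\right].
\ee

\emph{Step 3: Two physical operations.} Let $\xi$ be one variable of subsystem $i$, and let $\eta$ collect all other variables of the system. In a \emph{relaxation}, $\eta$ is frozen and $\xi$ jumps to $\xi'$ at rate $\gamma\pi(\xi'|\eta)$ for unit time, where $\pi$ is a positive conditional distribution. These rates obey detailed balance for the energy $-\beta^{-1}\ln\pi$. Subsystems $j\ne i$ have no jumps and $J^j=0$, so $\Sigma_j$ does not change. The increment of $\Sigma_i$ is thus the total in Equation~\eqref{eq:sum}, namely
\be\label{eq:relax}
\ln\frac{P_{\rm before}(\xi|\eta)}{\pi(\xi|\eta)}-\ln\frac{P_{\rm after}(\xi'|\eta)}{\pi(\xi'|\eta)},
\ee
where $\xi$ and $\xi'$ are the initial and final values. As $\gamma\to\infty$, the value $\xi'$ becomes a fresh sample from $\pi(\cdot|\eta)$ and the second term vanishes. In any fixed finite sequence of relaxations, the joint distribution of the intermediate states converges, and Equation~\eqref{eq:relax} converges uniformly. We take this limit first.

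A \emph{reset} takes the conditional distribution of $\xi$ from its current value $\pi_0$ to any positive $\pi_n$. It consists of $n$ relaxations to $\pi_j:=(1-j/n)\pi_0+(j/n)\pi_n$, and it adds
\be
\sum_{j=1}^n\ln\frac{\pi_{j-1}(\xi_{j-1}|\eta)}{\pi_j(\xi_{j-1}|\eta)}
\ee
to $\Sigma_i$. Given $\eta$, the terms are independent and of size $O(1/n)$. Their means are relative entropies of size $O(1/n^2)$. The sum therefore tends to zero in mean square as $n\to\infty$, with the two end distributions fixed.

We can also reset a group of variables, owned by different subsystems, to any positive distribution conditioned on the remaining ones. First reset each member in turn to the uniform distribution. Then reset them in turn to the successive conditional distributions of the target. All increments of all $\Sigma_i$ tend to zero, and the new values depend on the past only through the frozen variables.

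\emph{Step 4: The protocol.} Give subsystem $i$ a register $r^i\in Z_i$ and the registers $\omega_l$ with $i(l)=i$. Start with the visible state $z$ distributed as $\nu(z_0)$ and with all registers uniform and independent. Then proceed as follows.
\begin{enumerate}
\item[(a)] Reset $r$ so that it equals $z$ with probability $1-\epsilon$ and is otherwise a fresh sample from $\nu(z_0)$.
\item[(b)] With $r$ frozen, reset $(z,\omega)$ to $\nu(z_\tau,\omega|z_0=r)$.
\item[(c)] With $(z,\omega)$ frozen, reset $r$ to the uniform distribution.
\item[(d)] Relax $\omega_K,\omega_{K-1},\dots,\omega_1$, in this order, to the uniform distribution, with one relaxation each.
\end{enumerate}
After (a), $r$ has distribution $\nu(z_0)$. After (b), the triple $(r,\omega,z)$ has distribution $\nu$, and $r$ equals the initial visible state with probability at least $1-\epsilon$. Stages (a)--(c) contribute nothing to any $\Sigma_i$ in the limit $n\to\infty$, and $z$ does not move after (b).

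When $\omega_l$ is relaxed in (d), the registers $r$ and $\omega_{l+1},\dots,\omega_K$ are uniform and independent of the rest. The distribution of $\omega_l$ given all other variables is thus $\nu(\omega_l|\omega_1,\dots,\omega_{l-1},z)$. By Equation~\eqref{eq:relax}, this relaxation adds exactly the $l$th term of Equation~\eqref{eq:target} to $\Sigma_{i(l)}$. At the end, all registers are fresh uniform samples.

Letting $\gamma\to\infty$, $n\to\infty$ and $\epsilon\to0$, in this order, reproduces the distribution defined by $\nu$. A diagonal sequence then approaches $\mu$. Multiplying all rates by a constant fits each protocol into the time $\tau$ without changing the distribution. This proves Theorem~\ref{t2}.

We record two by-products. First, for a fixed tree the conditioned means of the $\Sigma_i$ converge along with their distribution, because the contribution of (d) is bounded and the others vanish in mean square. Second, for bounded continuous $g(m)$, Equation~\eqref{eq:U} and Theorem~\ref{t1} give
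\be
\sup_{\text{processes}}\av{g(M)}_z=\min\left\{u(\one):\ u\ge g,\ u\text{ bounded and separately concave}\right\}.
\ee

\subsection{Corollaries}

We first sharpen the conditioned second law. Fix $a>0$, and let
\be
p:=\text{Prob}\left(\Sigma_i\le-a\text{ for some }i\ \middle|\ z_\tau=z\right)
\ee
be the probability that some subsystem violates its own second law by at least $a$. Put $\theta:=e^{-a}$ and
\be
\psi(b):=1-\left(\frac{1-\theta}{1-b}\right)^N,\qquad \Lambda(c):=\int_c^1\frac{1-b}{b^2}\,db=\frac1c-1+\ln c .
\ee
The function $\psi$ decreases on $[0,\theta]$ from $\psi(0)=1-(1-\theta)^N$ to zero. For $0\le p<\psi(0)$, let $c\in(0,\theta]$ solve $\psi(c)=p$, and define
\be\label{eq:Phi}
\Phi_N(p):=p\,(e^a-1-a)+\int_c^\theta\left[p-\psi(b)\right]\frac{1-b}{b^2}\,db .
\ee
Note that $\Phi_N(0)=0$ and $\Phi_N'(p)=\Lambda(c)>0$.

\begin{corollary}\label{c1}
For every process and every final microstate, $p<1-(1-e^{-a})^N$ and
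\be\label{eq:sharp}
\av{\sigma+I_0}_z\ \ge\ I_\tau(z)+\Phi_N(p).
\ee
For every $N$, $a$ and $p$ in this range, there are processes that approach equality.
\end{corollary}

The test function in the proof is modeled on Whittle's formula for bandit problems~\cite{whittle}. The optimal trees resemble the protocols with many small messages in Refs.~\cite{ma,bgpw}.

Put $x_i:=\theta M_i$, so that a violation means $x_i\ge1$. Let $\chi_b(x):=(\min\{x,1\}-b)_+/(1-b)$, where $(y)_+:=\max\{y,0\}$. For any $c\in(0,\theta]$, define
\be
w(x):=\sum_i\ln x_i+\int_c^1\Big[1-\prod_i\big(1-\chi_b(x_i)\big)\Big]\frac{1-b}{b^2}\,db .
\ee
Fix $x_2,\dots,x_N$, and let $G(b):=\prod_{i\ge2}(1-\chi_b(x_i))$, which lies in $[0,1]$. Then
\be
\partial_1w=\frac1{x_1}+\int_c^{\max\{c,x_1\}}\frac{G(b)}{b^2}\,db\quad(x_1<1),\qquad \partial_1w=\frac1{x_1}\quad(x_1>1).
\ee
The first expression is nonincreasing because $G\le1$, and the slope cannot rise at $x_1=1$ because $G\ge0$. By symmetry, $w$ is separately concave.

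The integral in $w$ is nonnegative, and it equals $\Lambda(c)$ if some $x_i\ge1$. At $x=\theta\one$ it equals $\int_c^\theta\psi(b)(1-b)b^{-2}\,db$. Theorem~\ref{t1} for $u(m)=w(\theta m)$ therefore gives
\be\label{eq:anyc}
\sum_i\av{\Sigma_i}_z\ \ge\ p\,\Lambda(\theta)+\int_c^\theta\left[p-\psi(b)\right]\frac{1-b}{b^2}\,db .
\ee
If $p\ge\psi(0)$, then $p-\psi(b)\ge N(1-\theta)^Nb$ and the right side diverges as $c\to0$. The left side is finite, so $p<\psi(0)$. Choosing $\psi(c)=p$ and using Equation~\eqref{eq:sum} gives Equation~\eqref{eq:sharp}.

To prove optimality, choose levels $\theta=b_0>b_1>\dots>b_n=c$ and start from $x=\theta\one$. In round $j$, the subsystems take turns. Each moves from $b_{j-1}$ down to $b_j$ with probability $(1-b_{j-1})/(1-b_j)$, and otherwise up to $1$. This preserves the mean of $x_i$, so it defines a splitting tree. The tree stops at the first upward move or after round $n$. A violation occurs within $j$ rounds with probability $\psi(b_j)$.

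As the mesh tends to zero, a subsequence of these distributions converges on $[c,1]^N$ to a distribution $\mu^*$ of the following form. With probability $1-p$, all $x_i$ equal $c$. Otherwise one coordinate equals $1$ and the others share a value $y\in[c,\theta]$, with
\be\label{eq:mustar}
\mu^*(\text{violation and }y>b)=\psi(b),\qquad c\le b\le\theta .
\ee
The mean of $\sum_i\Sigma_i=\sum_i\ln(\theta/x_i)$ under $\mu^*$ is
\be
N(1-p)\ln\frac\theta c-ap+(N-1)\int_c^\theta\left[p-\psi(b)\right]\frac{db}b .
\ee
This vanishes at $p=0$. Since $N(1-p)\,dc/dp=-(1-c)$, its derivative in $p$ is $-\ln(\theta/c)-a+(1-c)/c=\Lambda(c)$. It therefore equals $\Phi_N(p)$. The proof of Theorem~\ref{t2} realizes each tree with convergence of the means. To make the violation probability converge as well, we use the trees for a threshold $a'>a$, which have no atom at $\Sigma_i=-a$, and then let $a'\to a$. This completes the proof.

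Under the weak-coupling assumption of Ref.~\cite{jinwoo2}, $\sigma=\beta(W-\sum_i\Delta\mathcal F_i)$, where $W$ is the work and $\mathcal F_i$ are the local free energies. Equation~\eqref{eq:sharp} then says that the mean work must exceed the bound implied there by at least $\Phi_N(p)/\beta$.

For $N=1$, Equation~\eqref{eq:Phi} becomes the relative entropy of two coins with biases $p$ and $pe^a$, as expected from the coarse-graining bound of Ref.~\cite{kawai}. For $N\ge2$, the optimum requires dependence between the subsystems. To see this, suppose that the $\Sigma_i$ are independent given $z$, with violation probabilities $q_i$. The bound for $N=1$ applies to each of them, so the total mean is at least $\sum_i\Phi_1(q_i)$. The derivative of $\Phi_1(q)$ with respect to $-\ln(1-q)$ is $(1-\theta)\Lambda(c)/(1-c)$. This increases with $q$, because $\Lambda(c)/(1-c)$ is the average of a decreasing function over $[c,1]$. By convexity, the total mean is at least
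\be\label{eq:indep}
N\Phi_1(q),\qquad q:=1-(1-p)^{1/N}.
\ee
The derivative of this expression in $p$ is $\Lambda(c)/(1-q)^{N-1}$, so it exceeds $\Phi_N(p)$ for all $p>0$. As $N\to\infty$ at fixed $p<1$, the two costs tend to $-\Lambda(\theta)\ln(1-p)$ and $\Lambda(\theta)\,p$. Thus information exchange cannot raise the largest probability of a violation above that for independent subsystems, but it lowers the dissipation needed for a given probability.

We next show that the infinite family in Theorem~\ref{t2} cannot be traded for finitely many relations of any form.

\begin{corollary}\label{c2}
Let $N\ge2$, and let $g_1,\dots,g_n$ be any locally bounded Borel functions of $M$. There are two compactly supported distributions of $M$ with the same averages of all $g_j$, of which one is attainable and the other is not.
\end{corollary}

It suffices to take $N=2$, leaving any other subsystems idle. Fix $0<c<\theta<1$. The attainable distribution is $\mu^*$. It is supported on the set $C$ consisting of $(c,c)$ and the points $(1,y)$ and $(y,1)$ with $c\le y\le\theta$. As a limit of trees on a compact set, it has $\av{x_1+x_2}=2\theta$. With $\hat x_i:=\min\{x_i,1\}$, consider
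\be
u_b(x):=\hat x_1+\hat x_2-(\hat x_1-b)_+(\hat x_2-b)_+,\qquad c\le b\le\theta .
\ee
On $(0,1]^2$ this function is concave and nondecreasing in each argument, so it is bounded and separately concave everywhere. On $C$ it equals $x_1+x_2-(1-b)(y-b)_+$, where $y=\min\{x_1,x_2\}$. By Theorem~\ref{t2}, every attainable distribution on $C$ with $\av{x_1+x_2}=2\theta$ therefore obeys
\be\label{eq:hinge}
\av{(y-b)_+}\ \ge\ \frac{(\theta-b)^2}{1-b},\qquad c\le b\le\theta .
\ee
For $\mu^*$, Equation~\eqref{eq:mustar} makes the left side $\int_b^\theta\psi(b')\,db'$, which equals the right side.

Richter's theorem states that the averages of finitely many integrable functions under a probability measure can be reproduced by a probability measure with finitely many atoms in the same set~\cite{richter}. Apply it to $\mu^*$ on $C$, with the functions $g_j$, $x_1+x_2$ and $\int_c^\theta(y-b)_+\,db$, and call the result $\mu'$. If $\mu'$ were attainable, it would obey Equation~\eqref{eq:hinge} with equality after integration over $b$. By continuity, equality would then hold for every $b$. But for $\mu'$ the left side is piecewise linear in $b$, while the right side is strictly convex. Hence $\mu'$ is not attainable.

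Finally, Theorem~\ref{t1} controls the deepest violation over all intervals that end at $\tau$,
\be
H_i:=\sup_{0\le t\le\tau}\left(-\Sigma_i[t,\tau]\right).
\ee

\begin{corollary}\label{c3}
Let $E=(E_1,\dots,E_N)$ consist of independent exponential variables of unit mean. For every bounded continuous $F$ that is nondecreasing in each argument, $\av{F(H)}_z\le\mathbb E\,F(E)$.
\end{corollary}

This is a joint version of the infimum law of Neri, Rold\'an and J\"ulicher~\cite{neri}. The probabilistic argument is that of Ref.~\cite[Proposition~2.5]{tgh} for discrete time, and Theorem~\ref{t1} is what makes it apply here.

Define $V(m,h):=\mathbb E\,F(\max\{h,\ln m+E\})$, with all operations taken componentwise. For a bounded, continuous, nondecreasing function $f$ of one variable,
\be
\mathbb E\,f(\max\{h_1,\ln m_1+E_1\})=f(h_1)+\int_{h_1}^\infty\min\{1,m_1e^{-y}\}\,df(y),
\ee
which is concave in $m_1$. Thus $V$ is separately concave in $m$. Also $V(m,h)\ge F(h)$, and $V$ is unchanged when $h$ is replaced by $\max\{h,\ln m\}$.

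Choose times $\tau=t_0>\dots>t_n=0$, and put $M^{(j)}:=e^{-\Sigma[t_j,\tau]}$ and $h^{(j)}:=\max_{l\le j}\ln M^{(l)}$. Given the path after $t_j$, the earlier path is conditioned only on $z_{t_j}$. Theorem~\ref{t1} on $[t_{j+1},t_j]$ therefore gives
\be
\av{V(M^{(j+1)},h^{(j+1)})}_z=\av{V(M^{(j+1)},h^{(j)})}_z\le\av{V(M^{(j)},h^{(j)})}_z .
\ee
Iterating yields $\av{F(h^{(n)})}_z\le V(\one,0)=\mathbb E\,F(E)$, and refining the times proves the corollary. In particular, the number of subsystems with $H_i\ge a$ is stochastically dominated by a binomial variable with parameters $N$ and $e^{-a}$.

\section{Examples}\label{s4}

\subsection{A Simple Case}

Suppose that two subsystems, conditioned on some final microstate, were to show the statistics in Table~\ref{tab1}.

\begin{table}[h]
\caption{A distribution that satisfies Equations~\eqref{eq:jinwoo} and \eqref{eq:ift} but is not attainable.\label{tab1}}
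\centering
\begin{tabular}{ccc}
\hline
$e^{-\Sigma_1}$ & $e^{-\Sigma_2}$ & Probability\\
\hline
$3/2$ & $1/4$ & $12/25$\\
$1/4$ & $3/2$ & $12/25$\\
$4$ & $4$ & $1/25$\\
\hline
\end{tabular}
\end{table}

All three fluctuation theorems hold:
\be
\av{M_1}_z=\av{M_2}_z=\frac{12}{25}\cdot\frac74+\frac4{25}=1,\qquad \av{M_1M_2}_z=\frac{24}{25}\cdot\frac38+\frac{16}{25}=1 .
\ee
In every run, at least one subsystem has $\Sigma_i\le-\ln(3/2)$. The pair would thus violate a local second law with certainty. However, the function
\be
u(m)=1-\left(1-\tfrac23m_1\right)_+\left(1-\tfrac23m_2\right)_+
\ee
is bounded and separately concave, with $\av{u(M)}_z=1$ and $u(\one)=8/9$. No multipartite process produces this table, even as a limit.

To illustrate Corollary~\ref{c1}, take $N=2$, $a=\ln2$ and $p=7/16$, so that $c=1/3$. For initially uncorrelated subsystems, Equation~\eqref{eq:second} gives $\av{\sigma}_z\ge I_\tau(z)$. The optimal bound is
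\be
\av{\sigma}_z\ge I_\tau(z)+\tfrac18+\tfrac9{16}\ln3-\tfrac34\ln2\approx I_\tau(z)+0.223 .
\ee
With independent $\Sigma_1$ and $\Sigma_2$, Equation~\eqref{eq:indep} would require the larger excess $\tfrac32\ln3-2\ln2\approx0.262$. The optimal excess diverges as $p\to3/4$.

\subsection{Coupled Rotary Motors}

Two coupled overdamped rotors are a common model of ATP synthase~\cite{lls}. More generally, let $N$ angles obey
\be
dz^i=f_i(z,t)\,dt+\sqrt{2D_i}\,dB^i,
\ee
with smooth periodic forces, constants $D_i>0$, independent Brownian motions $B^i$, and a smooth positive initial density. In terms of the local mean velocity $v_i:=f_i-D_i\partial_i\ln P_t$, the counterpart of Equation~\eqref{eq:Sigma} is~\cite{rh,oh}
\be\label{eq:lang}
\Sigma_i=\int_0^\tau\frac{v_i}{D_i}\circ dz^i+\int_0^\tau\frac{\partial_i(v_iP_t)}{P_t}\,dt,
\ee
where $\circ$ is the Stratonovich product.

The reversed path is a diffusion with drift $-v_i+D_i\partial_i\ln P_t$ and independent noises $\sqrt{2D_i}\,d\bar B^i$~\cite{hp}. In the reversed time, the first integral has the It\^o differential
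\be
\left(\frac{v_i^2}{D_i}-v_i\,\partial_i\ln P_t-\partial_iv_i\right)ds-\sqrt{\frac2{D_i}}\,v_i\,d\bar B^i .
\ee
The second integral cancels the two middle terms, so
\be\label{eq:ito}
\Sigma_i[\tau-s,\tau]=A_i(s)-\int_0^s\sqrt{\frac2{D_i}}\,v_i\,d\bar B^i,\qquad A_i(s):=\int_0^s\frac{v_i^2}{D_i}\,ds' .
\ee
Hence $dM_i=\sqrt{2/D_i}\,v_iM_i\,d\bar B^i$. By It\^o's formula, a smooth separately concave $u$ has drift $\sum_i(v_i^2/D_i)M_i^2\,\partial_i^2u\le0$. The velocities are bounded, so all powers of the $M_i$ are integrable, and the smoothing in Equation~\eqref{eq:mollify} applies as before. Theorem~\ref{t1}, Equation~\eqref{eq:sharp} and Corollary~\ref{c3} therefore hold for the rotors.

Now let the forces be independent of time, and let the system be in a steady state in which no $v_i$ vanishes identically. Extend the paths into the infinite past. By ergodicity, every $A_i(s)$ tends to infinity. As in Ref.~\cite{pigolotti} for the total entropy production, we use $A_i$ as a clock. Knight's theorem states that continuous martingales with vanishing cross-variations and infinite quadratic variations become independent Brownian motions when each is run on its own clock~\cite{ry}. It turns Equation~\eqref{eq:ito} into
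\be
\Sigma_i=A_i+\sqrt2\,W_i(A_i),
\ee
with independent standard Brownian motions $W_i$. The supremum of $-A-\sqrt2\,W_i(A)$ over $A\ge0$ is exponential with unit mean. The deepest violations $H_1,\dots,H_N$ are thus exactly independent exponential variables, for every final microstate and every strength of coupling. These motors saturate Corollary~\ref{c3} without any auxiliary register.

\section{Conclusions}\label{s5}

We have determined which joint statistics of subsystem entropy productions can occur among the paths that reach a correlated microstate. They are described by Equation~\eqref{eq:main}, which contains the conditioned fluctuation theorem of information exchange. Theorem~\ref{t2} shows that no further universal restriction survives weak limits, and Corollary~\ref{c2} shows that finitely many averages cannot describe the answer. Equation~\eqref{eq:sharp} gives the exact price of a local violation of the second law, over and above the price of the point-wise mutual information.

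The results have a definite scope. Equation~\eqref{eq:jinwoo} needs only microscopic reversibility, whereas ours use Markov dynamics in which entropy production can be assigned to subsystems. Completeness refers to the partial entropy productions of Equation~\eqref{eq:Sigma}, and it allows registers of any finite size and rates of any magnitude. A fixed network, a limit on speed, or a restriction on which subsystem can sense which may impose more. Finding these additional restrictions would show how closely a given molecular machine can approach the bounds obtained here.

\end{document}
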